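# Second-countable strongly rigid spaces and strongly rigid refinements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A space is strongly rigid if each of its continuous self-maps is constant or the identity. Banakh and Stelmakh proved that every second-countable Brown space has a finer strongly rigid topology. Their topology has no nontrivial convergent sequences. We show that a finer strongly rigid topology can be chosen second-countable and Urysohn. In particular, there is a countably infinite, second-countable, strongly rigid Hausdorff space. We also realize every countable monoid as the monoid of nonconstant continuous self-maps of a countable second-countable Brown space. Finally, we show that a second-countable Hausdorff space has a finer strongly rigid topology if and only if it is connected and has no cut points.

## 1. Introduction

A space is:

- *strongly rigid* if every continuous self-map is constant or the identity;
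- *Brown* if it is nonempty and Hausdorff, and $\overline U\cap\overline V$ is infinite for all nonempty open $U,V$;
- *Urysohn* if distinct points have neighbourhoods with disjoint closures;
- *anticompact* if its compact subsets are finite;
- *vertex-connected* if it is connected and remains connected after any one point is removed.

Brown spaces are vertex-connected, and their nonempty open sets are infinite.

### Previous results

Cook [8] constructed a strongly rigid metric continuum. Trnková [16] realized every monoid as the monoid of nonconstant continuous self-maps of a regular Hausdorff space. Nontrivial examples of this kind must be uncountable, since countable regular spaces are zero-dimensional.

Kannan and Rajagopalan [13] constructed a countably infinite strongly rigid Hausdorff space under an assumption on cardinal arithmetic. As reported in [5], Hart [11] observed that a modification of their construction works in ZFC. The strongest general result I know is the following.

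**Theorem (Banakh–Stelmakh [5, Theorem 1.3]).** *Every second-countable Brown space has a finer topology for which the resulting space $X'$ is Brown, anticompact and strongly rigid. Every continuous map from a vertex-connected subspace of $X'$ into $X'$ is constant or the inclusion.*

Their construction uses Rudin–Keisler incomparable ultrafilters, and $X'$ is not first-countable at any point. Among countable second-countable connected Hausdorff spaces, the Golomb space [4], the Kirch space [6] and the spaces interpolating between them [15] are known to have no nontrivial *homeomorphisms*. This is a weaker property: the Golomb space has continuum many continuous self-maps [3]. To my knowledge, no countably infinite first-countable strongly rigid Hausdorff space was previously known.

### New results

The first result preserves second countability.

**Theorem A.** *Every second-countable Brown space has a finer topology that is second-countable, Urysohn and strongly rigid. In particular, there is a countably infinite, second-countable, strongly rigid Urysohn space.*

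For countable spaces, "Urysohn" cannot be strengthened to "regular" or "functionally Hausdorff", since either would make the space disconnected. Anticompactness cannot be added, since a first-countable anticompact Hausdorff space is discrete. Nor can "Urysohn" be replaced by "Brown" (Proposition 4.2). Nevertheless, second-countable strongly rigid Brown spaces exist, and much more is true.

**Theorem B.** *Fix a countable relational language. There is a functor $S\mapsto X(S)$ from nonempty countable structures and their homomorphisms to countable second-countable Brown spaces such that $h\mapsto X(h)$ is a bijection from $\operatorname{Hom}(S,S')$ onto the set of nonconstant continuous maps $X(S)\to X(S')$. Consequently:*

1. *there are continuum many strongly rigid countable second-countable Brown spaces such that every continuous map between two different ones is constant;*
2. *for every countable monoid there is a countable second-countable Brown space whose nonconstant continuous self-maps form a monoid isomorphic to it.*

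The last result replaces the Brown hypothesis of Banakh and Stelmakh by a necessary and sufficient condition. It also weakens second countability. We count finite densities as $\aleph_0$.

**Theorem C.** *Let $(X,\tau)$ be a first-countable Hausdorff space with more than one point. Suppose that $X$ is separable or, more generally, that all its nonempty open subsets have the same density. The following are equivalent.*

- (a) *$X$ is vertex-connected.*
- (b) *Some topology finer than $\tau$ is strongly rigid.*
- (c) *There is a topology $\tau'\supseteq\tau$, with the same regular open sets as $\tau$, such that $X'=(X,\tau')$ is anticompact and strongly rigid, and every continuous map from a vertex-connected subspace of $X'$ into $X'$ is constant or the inclusion.*

*If $X$ is Brown, then $X'$ can be taken Brown as well.*

Theorem C applies, for example, to the circle and to every real Banach space of dimension at least two. The density hypothesis cannot be omitted, even for metric spaces (Remark 6.3).

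The topology in [5] is moreover an *open refinement*, which implies that the old topology is a $\pi$-base for the new one. I do not claim this property for the refinements constructed here. In Theorem C its place is taken by the preservation of regular open sets.

### Method

Theorems A and B use variants of Bing's space [7]. Intersections of closures of neighbourhoods have been used as invariants in [3, 4, 6]. Here we arrange that such intersections detect the relation $a+b+c=0$. This forces nonconstant continuous maps to be linear over $\mathbb Q$. Theorem C combines expansions by dense sets, as in Anderson [1], with Kunen's independent-family method [14].

## 2. Spaces of Bing type

Let $(M,d)$ be a nonempty metric space without isolated points. Let $D\subseteq M$ be dense, and let $\mathcal P$ be a family of pairwise disjoint nonempty finite subsets of $M\setminus D$. Identify $a\in D$ with $\{a\}$ and put
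$$B(M,D,\mathcal P)=D\cup\mathcal P .$$
Each point $x$ of this set is thus a finite subset of $M$, whose elements we call the *ends* of $x$. We write $d(x,y)$ for the least distance between an end of $x$ and an end of $y$. The sets
$$N_\varepsilon(x)=\{x\}\cup\{a\in D:d(a,x)<\varepsilon\}\qquad(\varepsilon>0)$$
form a base of open neighbourhoods at $x$ for a topology. The following facts are immediate.

- **(B1)** The space is Hausdorff. The set $D$ is dense and open and carries its metric topology, and $\mathcal P$ is closed and discrete. If $M$ is separable and $\mathcal P$ is countable, the space is second-countable.
- **(B2)** $d(x,y)<\varepsilon\ \Rightarrow\ y\in\overline{N_\varepsilon(x)}\ \Rightarrow\ d(x,y)\le\varepsilon$.
- **(B3)** If points $a_n\in D$ converge to $m$ in $M$, then they converge to $x$ in $B(M,D,\mathcal P)$ if and only if $m$ is an end of $x$.

A subset $F$ of a space is *$\theta$-closed* if every point outside $F$ has a neighbourhood whose closure misses $F$. We need two examples.

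- A fibre $f^{-1}(y)$ of a continuous map into a Hausdorff space is $\theta$-closed. Indeed, if $f(x)\ne y$, take an open $V\ni f(x)$ with $y\notin\overline V$. The closure of $f^{-1}[V]$ misses the fibre.
- The fixed-point set of a continuous self-map $f$ of a Urysohn space is $\theta$-closed. Indeed, if $f(x)\ne x$, take open $U\ni x$ and $V\ni f(x)$ with disjoint closures and $f[U]\subseteq V$. Then $\overline U$ contains no fixed point.

We say that a space has *property $(\theta)$* if its only $\theta$-closed subset with nonempty interior is the whole space. Every Brown space has this property.

**Lemma 2.1.** *Let $f:B(M,D,\mathcal P)\to B(M',D',\mathcal P')$ be continuous and nonconstant, and suppose its domain has property $(\theta)$. Then the fibres of $f$ are nowhere dense, and $D\cap f^{-1}[D']$ is dense and open in $D$.*

*Proof.* The fibres are proper $\theta$-closed sets, so they are closed and have empty interior. The set $D\cap f^{-1}[D']$ is open. If it were not dense in $D$, then $f$ would map a nonempty open set into the discrete space $\mathcal P'$. It would then be constant on a smaller nonempty open set. ∎

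The next lemma is a variant of the classical argument for almost additive functions (cf. [9]).

**Lemma 2.2.** *Let $D,D'$ be dense $\mathbb Q$-linear subspaces of nonzero real normed spaces. Let $G$ be dense and open in $D$, and let $g:G\to D'$ be continuous with nowhere dense fibres. Suppose that*
$$g(a)+g(b)+g(c)=0 \tag{1}$$
*whenever $a,b,c\in G$, $a+b+c=0$, and $g(a),g(b),g(c)$ are distinct. Then $g$ is the restriction of a nonzero continuous $\mathbb Q$-linear map $D\to D'$.*

*Proof.* Let $\Omega=\{(a,b,c)\in G^3:a+b+c=0\}$. Projection to any two coordinates maps $\Omega$ homeomorphically onto a nonempty open subset of $D^2$. The fibres of $g$ are nowhere dense, so each of the conditions $g(a)\neq g(b)$, $g(a)\ne g(c)$, $g(b)\ne g(c)$ defines a dense open subset of $\Omega$. By continuity, (1) holds on all of $\Omega$.

Fix $u\in D$ and let $a,a'$ belong to the dense open set $G\cap(G-u)$. A finite intersection of dense open sets is nonempty, so there is $b$ with
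$$b,\quad b-u,\quad -a-b,\quad -a'-b\ \in G.$$
Apply (1) to $(a,b,-a-b)$ and $(a+u,b-u,-a-b)$, and then do the same with $a'$. This gives
$$g(a+u)-g(a)=g(b)-g(b-u)=g(a'+u)-g(a').$$
Hence $A(u)=g(a+u)-g(a)$ does not depend on the choice of $a\in G\cap(G-u)$.

Choosing $a$ with $a,\,a+u,\,a+u+v\in G$ shows that $A(u+v)=A(u)+A(v)$. So $A$ is $\mathbb Q$-linear. It is continuous at $0$ because $g$ is continuous and $G$ is open. By the definition of $A$, the function $g-A$ is constant on $G$, and (1) shows that the constant is $0$. Finally, $A\ne0$ because $g$ is not constant. ∎

## 3. Strongly rigid Urysohn spaces

Give the plane
$$H=\{h\in\mathbb R^3:h_1+h_2+h_3=0\}$$
the maximum metric, and let $\pi_1,\pi_2,\pi_3:H\to\mathbb R$ be the coordinate projections. Let $M$ be the disjoint union of $\mathbb R$ and $H$, with a metric that extends their metrics and puts the two parts at distance at least $1$. For example, identify $t\in\mathbb R$ with $(t,-t,3)\in\mathbb R^3$.

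Define the set of *coordinates* of a point of $M$ by $\gamma(t)=\{t\}$ for $t\in\mathbb R$ and $\gamma(h)=\{h_1,h_2,h_3\}$ for $h\in H$.

A quadruple $(P_0,P_1,P_2,P_3)$ of pairwise disjoint dense subsets of $H$ is *admissible* if $P_1,P_2,P_3$ are countable and:

- **(A1)** the sets $\gamma(p)$, for $p\in P_0\cup\dots\cup P_3$, are pairwise disjoint and contain no rational number;
- **(A2)** if $i,j\ge1$ and $p\in P_i$, $p'\in P_j$ are distinct, then $p_i/p'_j\notin\mathbb Q$.

For $p\in P_i$ with $i\geq1$, put $\hat p=\{p,p_i\}\subseteq M$. Define
$$D=\mathbb Q\cup P_0,\qquad Y=B\bigl(M,D,\{\hat p:p\in P_1\cup P_2\cup P_3\}\bigr).$$
For $y\in Y$, let $\gamma(y)$ be the set of all coordinates of ends of $y$. By (A1), these finite subsets of $\mathbb R$ are pairwise disjoint.

**Theorem 3.1.** *For every admissible quadruple, $Y$ is second-countable, Urysohn and strongly rigid.*

*Proof.* Second countability follows from (B1). Throughout the proof, $0<\varepsilon<1$.

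**Step 1: $Y$ is Urysohn.** Suppose $z\in\overline{N_\varepsilon(x)}\cap\overline{N_\varepsilon(y)}$. By (B2), $z$ has an end within $\varepsilon$ of $x$ and an end within $\varepsilon$ of $y$. Any two ends of $z$ have a common coordinate, so $\operatorname{dist}(\gamma(x),\gamma(y))\le2\varepsilon$. If $x\ne y$, this fails for small $\varepsilon$.

**Step 2: $Y$ has property $(\theta)$.** Let $F\subseteq Y$ be $\theta$-closed with nonempty interior. Let $F^*$ be the closure in $M$ of the set of ends of points of $F$. Then $F^*$ has nonempty interior in $M$. By (B2) and $\theta$-closedness, every point of $Y$ with an end in $F^*$ belongs to $F$. Thus, for $p\in P_i$ with $i\geq 1$,
$$p\in F^*\iff p_i\in F^*.$$
Since $P_i$ is dense in $H$ and $F^*$ is closed, we obtain two implications:

- if $O\subseteq H$ is open and $O\subseteq F^*$, then $\pi_i[O]\subseteq F^*$;
- if $I\subseteq\mathbb R$ is open and $I\subseteq F^*$, then $\pi_i^{-1}[I]\subseteq F^*$.

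The projections are open maps, so $F^*$ contains a nonempty open interval $I\subseteq\mathbb R$. It therefore contains $\pi_2[\pi_1^{-1}[I]]=\mathbb R$, and then also $H$. Hence $F=Y$.

**Step 3: detecting addition.** Call points $y_1,\dots,y_k$ of a space *linked* if $W_1\cap\dots\cap W_k\ne\emptyset$ whenever each $W_i$ is an open set containing the closure of some neighbourhood of $y_i$. Taking preimages shows that continuous maps send linked tuples to linked tuples. We prove three statements.

- **(L1)** Any three rationals with sum $0$ are linked in $Y$. In particular, any two rationals are linked.
- **(L2)** If two distinct points of $D$ are linked, then both are rational.
- **(L3)** If three distinct rationals are linked, then their sum is $0$.

For (L1), let $a_1+a_2+a_3=0$ and let $W_i\supseteq\overline{N_\varepsilon(a_i)}$ be open. Let $O$ be the open $\varepsilon$-ball about $(a_1,a_2,a_3)$ in $H$. If $p\in P_i\cap O$, then $\hat p\in W_i$ by (B2). So $W_i$ contains all points of $P_0$ sufficiently close to $p$. As $P_i$ is dense, $W_i\cap P_0\cap O$ is dense and open in $P_0\cap O$. These three dense open sets have a common point.

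For (L2) and (L3), given $a\in D$, consider the open set
$$W_\varepsilon(a)=\bigcup\bigl\{N_\varepsilon(y):y\in\overline{N_\varepsilon(a)}\bigr\}\ \supseteq\ \overline{N_\varepsilon(a)}.$$
Let $e\in D\cap W_\varepsilon(a)$. Then some $y\in Y$ satisfies $d(y,a)\le\varepsilon$ and $d(y,e)\le\varepsilon$. The point $y$ has at most one end in each of the two parts of $M$. So if $a$ and $e$ lie in the same part, then $d(a,e)\le2\varepsilon$. If they lie in different parts, then $y=\hat p$ for some $p$, and whichever of $a,e$ is real lies within $2\varepsilon$ of a coordinate of the other. It follows that:

- (i) some coordinate of $e$ is within $2\varepsilon$ of $\gamma(a)$;
- (ii) if $a\in P_0$, then every coordinate of $e$ is within $2\varepsilon$ of $\gamma(a)$.

Suppose $a\in P_0$ and $b\in D$ are linked. Since $D$ is dense, there is $e\in D\cap W_\varepsilon(a)\cap W_\varepsilon(b)$. By (i) for $b$ and (ii) for $a$, we have $\operatorname{dist}(\gamma(a),\gamma(b))\le4\varepsilon$. This holds for all $\varepsilon$, so $a=b$. This proves (L2).

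Suppose $a,b,c$ are distinct linked rationals, and let $4\varepsilon$ be smaller than their mutual distances. Take $e\in D\cap W_\varepsilon(a)\cap W_\varepsilon(b)\cap W_\varepsilon(c)$. By (i), $e$ has three different coordinates lying within $2\varepsilon$ of $a,b,c$ respectively. Thus $e\in H$ and $|a+b+c|\le6\varepsilon$. Letting $\varepsilon\to0$ proves (L3).

**Step 4: strong rigidity.** Let $f:Y\to Y$ be continuous and nonconstant. By Step 2 and Lemma 2.1, its fibres are nowhere dense, and $G=\mathbb Q\cap f^{-1}[D]$ is dense and open in $\mathbb Q$.

Given $a\in G$, choose $b\in G$ with $f(b)\ne f(a)$. By (L1), the points $f(a),f(b)$ are linked, so $f(a)\in\mathbb Q$ by (L2). Thus $f[G]\subseteq\mathbb Q$. By (L1) and (L3), the map $f|_G$ satisfies the hypothesis of Lemma 2.2. So there is $\lambda\in\mathbb Q\setminus\{0\}$ with $f(a)=\lambda a$ on $G$. Since $Y$ is Hausdorff, this holds on all of $\mathbb Q$.

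Take $p\in P_1$ and rationals $a_n$ converging to $p_1$ in $\mathbb R$. By (B3) and continuity, the irrational number $\lambda p_1$ is an end of $f(\hat p)$. Hence $\lambda p_1=p'_j$ for some $j\geq1$ and $p'\in P_j$. By (A2), $p'=p$. So $j=1$ and $\lambda=1$.

The fixed-point set of $f$ therefore contains the open set $\mathbb Q$. It is $\theta$-closed by Step 1, so it equals $Y$ by Step 2. ∎

We now construct admissible quadruples, leaving room for continuum many additional points.

Choose a Cantor set $K_0\subseteq(1,2)\setminus\mathbb Q$ and put
$$K=\{(t,2t,-3t):t\in K_0\}\subseteq H.$$
The sets $\gamma(h)$, for $h\in K$, are pairwise disjoint. Their union $T$ is a compact nowhere dense set of irrationals.

Enumerate the pairs $(i,O)$, where $0\le i\le3$ and $O$ runs through a countable base of nonempty open subsets of $H$. At the step $(i,O)$, put into $P_i$ a point of $O$ none of whose coordinates lies in $T\cup\mathbb Q$ or is a rational multiple of a coordinate of an earlier point. Only a meagre subset of $H$ is excluded, so this is possible.

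We obtain countable sets $P_0,\dots,P_3$ disjoint from $K$. For every $Z\subseteq K$, the quadruple $(P_0\cup Z,P_1,P_2,P_3)$ is admissible. Let $Y_Z$ be the corresponding space. Since $K$ is closed in $M$ and contains no end of a point of $Y_\emptyset$, we have the following.

**Corollary 3.2.** *For every $Z\subseteq K$, the space $Y_Z=Y_\emptyset\cup Z$ is second-countable, Urysohn and strongly rigid. The countable space $Y_\emptyset$ is an open subspace of it.*

## 4. Proof of Theorem A

We shall map some $Y_Z$ continuously and bijectively onto the given Brown space. The main tool is the next lemma. Its proof is a one-sided relative of the back-and-forth construction for Bing's space in [2].

**Lemma 4.1.** *Let $Y=B(M,D,\mathcal P)$ be countable, and suppose that each of its points has at most two ends. Let $E\subseteq M$ be the set of all ends of points of $Y$. Let $X$ be a first-countable Brown space, and let $\Phi$ be a locally constant function on $E$ whose values are nonempty open subsets of $X$. Then there is a continuous injection $\varphi:Y\to X$ with $\varphi(a)\in\Phi(a)$ for all $a\in D$.*

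*Proof.* Enumerate $Y=\{y_0,y_1,\dots\}$ without repetitions. Let $E_n$ be the set of ends of the points $y_m$ with $m\ge n$. We recursively define the values $\varphi(y_n)$ and locally constant functions $\Phi_n$ on $E_n$ with nonempty open values. Start with $\Phi_0=\Phi$.

Given $\Phi_n$, choose $\varphi(y_n)$ different from all earlier values, so that
$$\varphi(y_n)\in
\begin{cases}\Phi_n(a)&\text{if $y_n$ has the single end $a$},\\[2pt]
\overline{\Phi_n(a)}\cap\overline{\Phi_n(b)}&\text{if $y_n$ has two ends $a,b$}.\end{cases}$$
This is possible because $X$ is Brown.

Let $V_1\supseteq V_2\supseteq\cdots$ be an open neighbourhood base at $\varphi(y_n)$. Choose positive numbers $r_1>r_2>\cdots$ tending to $0$ and avoiding the countable set $\{d(e,y_n):e\in E\}$. Take $r_1$ so small that $\Phi_n$ is constant on the open $r_1$-ball in $E_n$ about each end of $y_n$. For $e\in E_{n+1}$ we have $d(e,y_n)>0$, so we may define
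$$\Phi_{n+1}(e)=
\begin{cases}\Phi_n(e)&\text{if }d(e,y_n)>r_1,\\
\Phi_n(e)\cap V_k&\text{if }r_{k+1}<d(e,y_n)<r_k.\end{cases}$$
This function is locally constant. Its values are nonempty: in the second case $\Phi_n(e)=\Phi_n(a)$ for an end $a$ of $y_n$, and $\varphi(y_n)\in\overline{\Phi_n(a)}$. This completes the recursion.

The map $\varphi$ is injective. If $a=y_m\in D$, then
$$\varphi(a)\in\Phi_m(a)\subseteq\Phi_l(a)\quad\text{for all }l\le m.$$
In particular, $\varphi(a)\in\Phi(a)$.

To check continuity at $y_n$, fix $k$ and use the $V_k$ and $r_k$ from step $n$. Choose $\varepsilon\le r_k$ such that $N_\varepsilon(y_n)$ misses $y_0,\dots,y_{n-1}$. Every $a\in N_\varepsilon(y_n)\setminus\{y_n\}$ is a point $y_m\in D$ with $m>n$. Hence $\varphi(a)\in\Phi_{n+1}(a)\subseteq V_k$. ∎

**Proof of Theorem A.** Let $X$ be a Brown space with a countable base $(U_k)_{k\ge1}$. Identify the Cantor set $K$ of Section 3 topologically with $\{0,1\}^{\mathbb N}$. Define $\chi:X\to K$ by letting the $k$-th digit of $\chi(x)$ be $1$ exactly when $x\in U_k$. Then $\chi$ is injective. Moreover, whenever $x\in U_k$, there is $\eta>0$ such that, for all $x'\in X$,
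$$d(\chi(x'),\chi(x))<\eta\ \Longrightarrow\ x'\in U_k. \tag{2}$$

We define a function $\Phi$ by a nearest-point device, as in Dugundji's extension theorem [10]. Let $E=\{e_0,e_1,\dots\}$ be the set of ends of points of $Y_\emptyset$. It is disjoint from the compact set $K$, so
$$\rho_j=d(e_j,\chi[X])>0.$$
Choose $x_j\in X$ with $d(e_j,\chi(x_j))<2\rho_j$. Choose $s_j\in(0,\rho_j/2)$ that is not a distance between two points of $E$. The open $s_j$-ball about $e_j$ is then clopen in $E$. Consequently,
$$j(e)=\min\{j:d(e,e_j)<s_j\}$$
is a locally constant function on $E$. Put
$$\Phi(e)=\bigcap\{U_k: k\le1/\rho_{j(e)},\ x_{j(e)}\in U_k\},$$
where the empty intersection is $X$. This is an open set containing $x_{j(e)}$, and $\Phi$ is locally constant.

Let $\varphi:Y_\emptyset\to X$ be given by Lemma 4.1, and put
$$Z=\chi\bigl[X\setminus\varphi[Y_\emptyset]\bigr].$$
Extend $\varphi$ to a bijection $Y_Z\to X$ by setting $\varphi(\chi(x))=x$ for $\chi(x)\in Z$. The extension is continuous at the points of the open subspace $Y_\emptyset$.

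Now let $z=\chi(x)\in Z$ and $x\in U_k$. Take $\eta$ as in (2), and put $\delta=\min\{\eta/6,\,1/(2k)\}$. We claim that $\varphi(a)\in U_k$ for every $a\in N_\delta(z)$.

For $a\in Z$ this follows from (2). Otherwise $a\in P_0$, so $\varphi(a)\in\Phi(a)$. With $j=j(a)$ we have
$$\rho_j\le d(e_j,z)<\rho_j/2+\delta.$$
Therefore $\rho_j<2\delta$ and $d(e_j,z)<2\delta$, and so $d(\chi(x_j),z)<6\delta\le\eta$. By (2), $x_j\in U_k$. Also $k\le1/(2\delta)<1/\rho_j$. Hence $\Phi(a)\subseteq U_k$, which proves the claim.

Thus $\varphi:Y_Z\to X$ is a continuous bijection. Transporting the topology of $Y_Z$ to $X$ gives a finer topology, which has the required properties by Corollary 3.2. The space $Y_\emptyset$ is the promised countable example. ∎

Bing's space [7] is the countable second-countable Brown space
$$\mathbb B=B\Bigl(\mathbb R,\ \mathbb Q,\ \bigl\{\{a-b/\sqrt3,\ a+b/\sqrt3\}:a,b\in\mathbb Q,\ b>0\bigr\}\Bigr).$$
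It shows that the Brown property cannot be retained in Theorem A.

**Proposition 4.2.** *No first-countable Brown topology finer than that of $\mathbb B$ is strongly rigid.*

*Proof.* Let $X$ be the set $\mathbb B$ with such a topology. Apply Lemma 4.1 with $\Phi$ constantly equal to $X\setminus\{0\}$. We get a continuous injection $\varphi:\mathbb B\to X$ with $\varphi(0)\ne0$. It is also continuous as a map $X\to X$, and it is neither constant nor the identity. ∎

## 5. Proof of Theorem B

Call $B(M,D,\mathcal P)$ a *zero-sum space* if $M$ is a nonzero real normed space, $D$ is a dense $\mathbb Q$-linear subspace, and:

- **(Z1)** every member of $\mathcal P$ is a singleton or a three-element set with sum $0$;
- **(Z2)** for all $a,b\in M$ and $\varepsilon>0$, infinitely many $x\in\mathcal P$ are at distance less than $\varepsilon$ from each of $a$, $b$ and $-a-b$.

**Proposition 5.1.** *Zero-sum spaces are Brown. If $f:B(M,D,\mathcal P)\to B(M',D',\mathcal P')$ is a nonconstant continuous map between zero-sum spaces, then $f|_D$ is a nonzero $\mathbb Q$-linear map into $D'$.*

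*Proof.* Any two nonempty open sets contain sets $N_\varepsilon(a)$ and $N_\varepsilon(b)$ with $a,b\in D$. By (Z2) and (B2), their closures have infinite intersection. So the space is Brown.

By Lemma 2.1, the fibres of $f$ are nowhere dense, and $G=D\cap f^{-1}[D']$ is dense and open in $D$. Let $a_1,a_2,a_3\in G$ have sum $0$ and distinct images. Let $2\varepsilon$ be smaller than the mutual distances of these images. Choose $\delta$ with $f[N_\delta(a_i)]\subseteq N_\varepsilon(f(a_i))$ for $i=1,2,3$.

By (Z2) and (B2), some point $x$ belongs to all three sets $\overline{N_\delta(a_i)}$. Then $d(f(x),f(a_i))\le\varepsilon$ for each $i$. So $f(x)$ has three distinct ends, one within $\varepsilon$ of each $f(a_i)$. By (Z1),
$$\|f(a_1)+f(a_2)+f(a_3)\|\le3\varepsilon .$$
Letting $\varepsilon\to0$ shows that Lemma 2.2 applies. Thus $f$ agrees on $G$ with a nonzero continuous $\mathbb Q$-linear map $D\to D'$. The target is Hausdorff, so the two maps agree on $D$. ∎

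This already gives a concrete strongly rigid space.

**Example 5.2.** Let $\mathcal P$ consist of $\{\sqrt2\}$ and the root sets of all irreducible polynomials $t^3+pt+q\in\mathbb Q[t]$ with three real roots. Then $B(\mathbb R,\mathbb Q,\mathcal P)$ is countable, second-countable, Brown and strongly rigid.

Indeed, the members of $\mathcal P$ are pairwise disjoint by irreducibility. The pairs $(p,q)$ with both entries of $2$-adic valuation $1$ are dense in $\mathbb R^2$, and they give irreducible polynomials by Eisenstein's criterion. Simple real roots persist and vary continuously under small changes of the coefficients, so (Z2) holds.

By Proposition 5.1, a nonconstant continuous self-map acts on $\mathbb Q$ as multiplication by some $\lambda\in\mathbb Q\setminus\{0\}$. By (B3), $\lambda\sqrt2$ is an end of a point. The only end of degree two over $\mathbb Q$ is $\sqrt2$, so $\lambda=1$. Since $\mathbb Q$ is dense, the map is the identity.

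**Proof of Theorem B.** Relation symbols have finite positive arities. Add to the language a binary symbol $R_0$, interpreted in every structure $S$ as $S\times S$. This does not change the homomorphisms.

Fix algebraically independent real numbers $\alpha_1,\alpha_2,\beta_1,\beta_2$ and $\omega_{R,j}$, where $R$ ranges over the symbols and $1\le j\le\operatorname{arity}(R)$.

*The spaces.* Let $M_S$ be the space of finitely supported real functions on $S$, with the $\ell^1$-norm and the standard basis $(e_s)_{s\in S}$. Let $D_S$ be the rational span of this basis. Let $\mathcal P_S$ consist of the sets
$$T(u,v)=\{\alpha_1u+\beta_1v,\ \ \alpha_2u+\beta_2v,\ \ -(\alpha_1+\alpha_2)u-(\beta_1+\beta_2)v\}$$
for $(u,v)\in D_S^2\setminus\{(0,0)\}$, together with the singletons $\{m(R,\bar s)\}$, where
$$m(R,\bar s)=\sum_j\omega_{R,j}\,e_{s_j},\qquad \bar s=(s_j)_j\in R^S.$$

Suppose a vector is written as a finite combination of $1$ and the fixed real numbers, with coefficients in $D_S$. Then these coefficients are uniquely determined. Comparing them shows that each $T(u,v)$ has three elements, and that the members of $\mathcal P_S$ are pairwise disjoint and miss $D_S$. Put
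$$X(S)=B(M_S,D_S,\mathcal P_S).$$

Since $\alpha_1\beta_2\ne\alpha_2\beta_1$, the map $(u,v)\mapsto(\alpha_1u+\beta_1v,\ \alpha_2u+\beta_2v)$ is a homeomorphism of $M_S^2$. So the image of $D_S^2$ is dense, which gives (Z2). Thus $X(S)$ is a countable second-countable zero-sum space, and in particular it is Brown.

*The maps.* A homomorphism $h:S\to S'$ induces a real-linear map $A_h:M_S\to M_{S'}$ of norm at most $1$, given by $A_he_s=e_{h(s)}$. This map sends:

- $D_S$ into $D_{S'}$;
- $m(R,\bar s)$ to $m(R,h\bar s)$;
- $T(u,v)$ onto $T(A_hu,A_hv)$, or onto $\{0\}$ if $A_hu=A_hv=0$.

Hence $X(h)(x)=A_h[x]$ defines a map $X(S)\to X(S')$. It sends $N_\varepsilon(x)$ into $N_\varepsilon(A_h[x])$, so it is continuous. It sends $0$ to $0$ and $e_s$ to $e_{h(s)}$, so it is nonconstant and determines $h$. Identities and compositions are clearly preserved.

*Every nonconstant map arises in this way.* Let $f:X(S)\to X(S')$ be continuous and nonconstant. By Proposition 5.1, $A=f|_{D_S}$ is a nonzero $\mathbb Q$-linear map into $D_{S'}$.

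Let $\bar s\in R^S$, and choose rationals $q_{j,n}\to\omega_{R,j}$. By (B3), the points $\sum_jq_{j,n}e_{s_j}$ converge to $\{m(R,\bar s)\}$ in $X(S)$. By continuity and (B3) again, $\sum_j\omega_{R,j}Ae_{s_j}$ is an end of a point of $X(S')$. Comparing coefficients leaves two possibilities:
$$\text{all }Ae_{s_j}=0,\qquad\text{or}\qquad (Ae_{s_j})_j=(e_{t_j})_j\ \text{ for some }\bar t\in R^{S'}. \tag{3}$$

Choose $s_0$ with $Ae_{s_0}\ne0$. Applying (3) to $R_0$ and the pairs $(s_0,s)$ gives a function $h:S\to S'$ with $Ae_s=e_{h(s)}$ for all $s$. Applying (3) to the other relations shows that $h$ is a homomorphism. The continuous maps $f$ and $X(h)$ agree on the dense set $D_S$, so they are equal.

*The consequences.* For the first, use unary symbols $R_1,R_2,\dots$. For $I\subseteq\mathbb N$, let $S_I$ be the one-point structure in which $R_n$ holds exactly when $n\in I$. There is one homomorphism $S_I\to S_J$ if $I\subseteq J$, and none otherwise. Now let $I$ range over continuum many sets that are pairwise incomparable under inclusion.

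For the second, equip a countable monoid $S$ with the binary relations $\{(s,sm):s\in S\}$, one for each $m\in S$. The endomorphisms of this structure are exactly the left multiplications. They form a monoid isomorphic to $S$. ∎

## 6. Proof of Theorem C

The implication (c)⇒(b) is trivial.

**(b)⇒(a).** Let $X'$ be $X$ with a finer strongly rigid topology. If $X'$ were disconnected, it would have a continuous self-map with exactly two values that interchanges those two points. So $X'$ is connected.

Suppose $X'\setminus\{p\}$ is the union of disjoint nonempty open sets $W_1,W_2$. Consider the map that is the identity on the closed set $W_1\cup\{p\}$ and has the value $p$ on the closed set $W_2\cup\{p\}$. It is continuous, nonconstant and not the identity, a contradiction. So $X'$ is vertex-connected, and hence so is the coarser space $X$.

**(a)⇒(c).** The space $X$ has no isolated points. Let $\kappa$ be the common density of its nonempty open sets, and fix a dense set $Q$ of size $\kappa$. Unless otherwise indicated, "dense" refers to $\tau$.

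**Lemma 6.1.** *There is a filter $\mathcal D$ on $X$ that contains $Q$, is maximal among filters consisting of dense sets, and has the following property.*

$(*)$ *For all disjoint nonempty $U,V\in\tau$ and every function $g:Q\cap U\to Q\cap V$, there are a nonempty $\tau$-open set $U'\subseteq U$ and a set $D\in\mathcal D$ such that $D\subseteq Q$ and $g[U'\cap D]\cap D=\emptyset$.*

*Proof.* We adapt Kunen's argument [14].

Every nonempty open set meets $Q$ in $\kappa$ points. Countable local bases at the points of $Q$ form a $\pi$-base of size at most $\kappa$. By a recursion of length $\kappa$, choose distinct points $q(O,\alpha)\in Q\cap O$ for all $O$ in this $\pi$-base and all $\alpha<\kappa$. Let $\rho:Q\to\kappa$ be any function with $\rho(q(O,\alpha))=\alpha$. All its fibres are dense.

By Hausdorff's theorem [12], there is an independent family $(I_\xi)_{\xi<2^\kappa}$ of subsets of $\kappa$. This means that every finite intersection of sets $I_\xi$ or $\kappa\setminus I_\xi$, with distinct indices, is nonempty. Put $A_\xi=\rho^{-1}[I_\xi]$.

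A *cell over* $J\subseteq2^\kappa$ is a finite intersection of sets $A_\xi$ or $Q\setminus A_\xi$ with distinct indices in $J$. The empty intersection is $Q$. All cells are dense. For a filter $\mathcal F$ on $X$, call the pair $(\mathcal F,J)$ *good* if $F\cap B$ is dense for every $F\in\mathcal F$ and every cell $B$ over $J$.

The requirement in $(*)$ depends only on $g$. Indeed, two open sets with the same trace on $Q$ have the same closure, so $U'$ can be shrunk to lie in either one. There are at most $2^\kappa$ such functions $g$. We treat them in a recursion of length $2^\kappa$, starting from the good pair consisting of the filter generated by $Q$ and the index set $2^\kappa$.

Each step adds one set to the filter and removes finitely many indices. At limit stages we take the union of the filters and the intersection of the index sets, which preserves goodness. Fewer than $2^\kappa$ indices have been removed before any given step, so the current index set is nonempty.

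Let $(\mathcal F,J)$ be the current pair, and let $g:Q\cap U\to Q\cap V$ be the current function. Pick $\xi\in J$, and put $A=A_\xi$ and $S=g^{-1}[Q\setminus A]$.

*Case 1: $S\cap F\cap B$ is dense in $U$ for every $F\in\mathcal F$ and every cell $B$ over $J\setminus\{\xi\}$.*

Add $D=S\cup(A\setminus U)$ to the filter and remove $\xi$ from $J$. Each set $D\cap F\cap B$ is dense in $U$ by assumption. It is dense in $X\setminus\overline U$ because $A\cap B$ is a cell over $J$. So the new pair is good. Moreover, $g[U\cap D]=g[S]\subseteq V\setminus A$, and this set misses $D$. Thus $(*)$ holds for $g$ with $U'=U$.

*Case 2: there are $F\in\mathcal F$, a cell $B$ over $J\setminus\{\xi\}$, and a nonempty open $U'\subseteq U$ with $U'\cap S\cap F\cap B=\emptyset$.*

Add the cell $B\setminus A$ to the filter and remove its finitely many indices from $J$. The new pair is good. For $D=F\cap(B\setminus A)$, we have $g[U'\cap D]\subseteq A$, and $A$ misses $D$. So $(*)$ holds for $g$.

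The union of the filters consists of dense sets and satisfies $(*)$. Extend it by Zorn's lemma to a maximal filter of dense sets. Property $(*)$ is preserved. ∎

Let $\tau'$ be the topology with base $\{U\cap D:U\in\tau,\ D\in\mathcal D\}$, and let $X'=(X,\tau')$.

**Closures and connectedness.** Two basic sets $U_1\cap D_1$ and $U_2\cap D_2$ meet if and only if $U_1$ and $U_2$ meet. Hence
$$\operatorname{cl}_{\tau'}W=\operatorname{cl}_\tau W\quad\text{for all }W\in\tau'. \tag{4}$$
A $\tau$-closed set containing a basic set $U\cap D$ contains $U$. So $\tau$-closed sets have the same interior in both topologies. Together with (4), this shows that the two topologies have the same regular open sets.

Also $\operatorname{cl}_{\tau'}(U\cap D)=\operatorname{cl}_\tau U$, so $X'$ is Brown whenever $X$ is.

If $O\in\tau$ is partitioned into two $\tau'$-open sets, then by (4) both are relatively $\tau$-closed in $O$. Applying this to $O=X$ and $O=X\setminus\{p\}$ shows that $X'$ is vertex-connected.

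**Small sets.** Call $S\subseteq X$ *small* if $X\setminus S\in\mathcal D$. Subsets and finite unions of small sets are small. Thus small sets are closed and discrete in $X'$.

If $S$ is not small, then by maximality $D\setminus S$ fails to be dense for some $D\in\mathcal D$. So $S$ contains a nonempty basic set $U\cap D$. In particular, every $\tau$-nowhere dense set is small.

**Anticompactness.** On a $\tau'$-compact set the two topologies agree, since $\tau$ is Hausdorff. An infinite such set is therefore compact and first-countable, so it contains a nontrivial convergent sequence. This sequence together with its limit is $\tau$-nowhere dense, because $X$ is Hausdorff and has no isolated points. It is therefore small, and hence $\tau'$-discrete, a contradiction. So $X'$ is anticompact.

**Lemma 6.2.** *Let $C$ be a subspace of $X'$ without isolated points, and let $f:C\to X'$ be continuous. If $f(x)\ne x$, then $f$ is constant on a neighbourhood of $x$ in $C$.*

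*Proof.* Put $y=f(x)$. Choose disjoint $U_0,V\in\tau$ with $x\in U_0$ and $y\in V$. Then $C_0=U_0\cap f^{-1}[V]$ is an open neighbourhood of $x$ in $C$.

*Claim: every nonempty relatively open $O\subseteq C_0$ contains a nonempty $\tau'$-open set on which $f$ is constant.*

The set $O$ has no isolated points, so it is not small. Hence $O\supseteq U\cap D_0$ for some nonempty $U\in\tau$ and some $D_0\in\mathcal D$. We may assume $U\subseteq U_0$.

Choose $g:Q\cap U\to Q\cap V$ that agrees with $f$ wherever $f$ is defined and has its value in $Q\cap V$. Let $U'$ and $D$ be given by $(*)$. Then $W=U'\cap D\cap D_0$ is a nonempty $\tau'$-open subset of $O$, and
$$f[W]\subseteq g[U'\cap D]\cup(X\setminus Q)\subseteq X\setminus D.$$
So $f[W]$ is discrete, and $f$ is locally constant on $W$. This proves the claim.

Suppose now that $f$ is not constant on any neighbourhood of $x$. Let $U_1\supseteq U_2\supseteq\cdots$ be an open $\tau$-neighbourhood base at $x$. Each set
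$$\{z\in C_0\cap U_n:f(z)\ne y\}$$
is nonempty and relatively open in $C_0$. By the claim, it contains a nonempty basic set $G_n\cap D_n$ on which $f$ has a constant value $y_n\ne y$. Here $G_n\in\tau$ and $D_n\in\mathcal D$, and we may assume $G_n\subseteq U_n$.

We show that $y_n\to y$ in $X'$. Given a $\tau'$-neighbourhood $N$ of $y$, choose a basic neighbourhood $U\cap D$ of $x$ with $f[C\cap U\cap D]\subseteq N$. For large $n$ we have $G_n\subseteq U$. The nonempty set $G_n\cap D_n\cap D$ then lies in $C\cap U\cap D$, so $y_n\in N$.

Since $X'$ is Hausdorff and $y_n\ne y$, the compact set $\{y\}\cup\{y_n:n\ge1\}$ is infinite. This contradicts anticompactness. ∎

We finish as in [5]. Let $C\subseteq X'$ be vertex-connected, and let $f:C\to X'$ be continuous and different from the inclusion. We may assume that $C$ has more than one point, so that it has no isolated points. Choose $x\in C$ with $y=f(x)\ne x$.

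The set $f^{-1}(y)\setminus\{y\}$ is nonempty and closed in $C\setminus\{y\}$. It is open by Lemma 6.2. Since $C\setminus\{y\}$ is connected, $f$ equals $y$ on all of it. That set is dense in $C$, so $f$ is constant.

Taking $C=X'$ shows that $X'$ is strongly rigid. This completes the proof of Theorem C. ∎

**Remark 6.3.** The density hypothesis cannot be omitted. Join two vertices by more than $2^{2^{\mathfrak c}}$ edges of length $1$, and give the resulting graph its path metric. This metric space is vertex-connected.

Parametrize all edges by $[0,1]$ in the same direction. There are at most $2^{2^{\mathfrak c}}$ topologies on $[0,1]$. So in any finer topology, two of the closed edges carry the same topology. Map the first onto the second, and fix every point of the other edges. This map is continuous on the first edge and on the union of the others, and both sets are closed. It is therefore a continuous self-map that is neither constant nor the identity.
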